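\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{rem}[Theo]{Remark}
\newtheorem{Ex}[Theo]{Example}
\newtheorem{Def}[Theo]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}{\noindent\textbf{Proof} : }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\sf
\title{TRUNCATED HOPF QUIVERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine all quivers with zero relations whose coalgebra
carries a Hopf algebra structure, and more generally those whose
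comodules form a tensor category with the Chevalley property.
The relations turn out to be powers of invertible objects. The
field is arbitrary and no finiteness is assumed.
\end{abstract}

\small
\noindent 2020 Mathematics Subject Classification : 16T05 16T15
16G20 18M05

\noindent Keywords : Hopf algebra, monomial coalgebra, quiver,
tensor category, shuffle.

\normalsize

\section{\sf Introduction}

This paper decides which coalgebras spanned by paths of a quiver
can be made into Hopf algebras. Cibils and Rosso \cite{ciro}
settled the case where all paths are present: the quiver must be
the Hopf quiver of a group, and the graded structures correspond
to Hopf bimodules. Here an arbitrary set of paths may be
forbidden, and the Hopf algebra may be replaced by any tensor
category in which products of simple objects are semisimple (the
Chevalley property).

The answer is Theorem \ref{main}. The arrows are given by an
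object $V$ of the centre of the semisimple subcategory. Some
invertible quotients $L_x$ of $V$ are marked, and the minimal
forbidden paths are exactly those which follow one mark $x$ for
$N_x$ steps, where $N_x$ is constrained by the self-braiding of
$L_x$. Every such pattern occurs. We deduce the list of the
coradically graded Hopf algebras of this kind
(Theorem \ref{hopf}), which in the pointed case is expressed by
characters of subgroups (Theorem \ref{pointed}). When the quiver
is connected and its vertices can be arranged in levels, we
classify all the tensor structures with the Chevalley property,
graded or not (Theorem \ref{level}).

The theorem of \cite{ciro} has been extended in two directions.
In the first, no path is forbidden and the algebraic structure is
relaxed. Huang \cite{hu} treated pointed coquasi-Hopf algebras,
and recently Yu \cite{yu} treated graded coquasi-Hopf algebras
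with the dual Chevalley property on generalized path coalgebras.
Without relations, Theorem \ref{main} is a categorical form of
their existence results. In the second direction, paths are
forbidden but a finiteness condition is imposed. Chen, Huang, Ye
and Zhang \cite{chyz} treated finite dimensional monomial
coalgebras (see Liu and Ye \cite{liye} for positive
characteristic), and D\u{a}sc\u{a}lescu, Iovanov and
N\u{a}st\u{a}sescu \cite{din} treated co-Frobenius ones. The
finite representation type case of \cite{yu} is of the same
nature. In these cases the finiteness condition reduces the
quiver to cycles and lines, with at most one arrow leaving each
vertex. To our knowledge the range between the two extremes had
not been classified, even for pointed Hopf algebras.

The main new point is Lemma \ref{words}. A priori the arrows at
different vertices are unrelated bases, which the tensor product
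does not respect. The Lemma shows that a single decomposition of
$V$ accounts for the relations at all vertices. Lemmas
\ref{powers} and \ref{invertible} then show that the relations
are powers, and that only invertible objects can be truncated.

Our results have two limits. For a general quiver we decide when
a structure exists and list the graded ones, but we do not list
their ungraded liftings, as is done for cycles and lines in
\cite{chyz,din,hyz}. Also the Chevalley property, automatic for
pointed Hopf algebras, cannot be omitted (Remark \ref{needed}).
We refer to \cite{mo} for Hopf algebras, to \cite{egno} for
tensor categories, and to \cite{ro} for quantum shuffles.

\section{\sf Monomial coalgebras and shuffles}

Let $k$ be a field and $Q$ a quiver, with possibly infinite sets
of vertices and arrows. Paths are written $p=a_n\cdots a_1$ with
$t(a_i)=s(a_{i+1})$, and the path coalgebra $kQ$ has
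$\Delta p=\sum_{p=p''p'}p''\otimes p'$. Subpaths and subwords
always consist of consecutive terms.

\begin{Def}
A \emph{bound quiver} $(Q,F)$ is a quiver with a set $F$ of
paths of length at least $2$, none of which is a subpath of
another. A path is \emph{forbidden} if it has a subpath in $F$,
and \emph{allowed} otherwise. The \emph{monomial coalgebra}
$k(Q,F)\subset kQ$ is the span of the allowed paths, and
$\cM(Q,F)$ is its category of finite dimensional left comodules.
\end{Def}

A comodule is a space $Y=\bigoplus_v Y_v$ with linear maps
$a^*:Y_{t(a)}\to Y_{s(a)}$. Its coaction is
$y\mapsto\sum_p p\otimes p^*(y)$, where $p^*=a_1^*\cdots a_n^*$;
this sum must be finite, and $p^*$ must vanish for $p\in F$. The
simple comodules $M_v$ are one-dimensional. The injective hull
$I(v)$ of $M_v$ is the span of the allowed paths with source
$v$, and its socle filtration is given by length.

A \emph{tensor category} is a locally finite $k$-linear abelian
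rigid monoidal category with bilinear product and
$\mathrm{End}(\one)=k$. Its product is exact and $\one$ is
simple. We omit associativity constraints. The dual $L^*$ of $L$
comes with $\coev:\one\to L\otimes L^*$ and
$\ev:L^*\otimes L\to\one$.

The letter $\cS$ denotes a semisimple tensor category whose
simple objects $M_v$ have endomorphism ring $k$, and
$\widehat{\cS}$ denotes the category of arbitrary direct sums of
them. For $L$ simple, $\one$ occurs once in $L\otimes L^*$, and
any non-zero morphism $L\otimes L^*\to\one$ is an evaluation,
which makes $L^*$ a dual of $L$ on the other side
\cite[4.8.1]{egno}.

\begin{Def}
A \emph{central object} is an object $V$ of $\widehat{\cS}$ with
natural isomorphisms $\sigma_M:M\otimes V\to V\otimes M$ such
that $\sigma_{M\otimes N}=(\sigma_M\otimes\id)(\id\otimes\sigma_N)$.
\end{Def}

Central objects form a braided category, and we write $\sigma$
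for all their structure maps. Put $c=\sigma_V$. Naturality gives
\begin{equation}\label{carry}
c(L\otimes V)=V\otimes L\qquad\mbox{for every subobject } L\subset V .
\end{equation}
The shuffle product
$\mu_{i,j}:V^{\otimes i}\otimes V^{\otimes j}\to V^{\otimes(i+j)}$
is the sum, over all $(i,j)$-shuffles, of the composite of
crossings $c$ which moves the last $j$ factors to the left into
their places. With deconcatenation as coproduct it makes
$T(V)=\bigoplus_nV^{\otimes n}$ a bialgebra among central
objects \cite{ro}.

A \emph{system of arrows} for $V$ is a quiver on the set of
simple objects, together with morphisms
$[a]:M_{t(a)}\to V\otimes M_{s(a)}$, such that the arrows from
$v$ to $w$ give a basis of $\Hom(M_w,V\otimes M_v)$. The
morphisms
$$[a_n\cdots a_1]=(\id\otimes[a_1])\cdots(\id\otimes[a_{n-1}])\,[a_n]$$
then give a basis of $\Hom(M_w,V^{\otimes n}\otimes M_v)$,
indexed by the paths of length $n$ from $v$ to $w$. Thus
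$V^{\otimes n}\otimes M_v$ is the direct sum of the images of
the $[p]$. We say that a subobject is \emph{spanned} by some
paths if it is the sum of their images.

Let $R=\bigoplus R_n\subset T(V)$ be such that
\begin{equation}\label{span}
R_n\otimes M_v\ \mbox{ is spanned by the allowed paths of length $n$ from $v$}
\end{equation}
for all $n$ and $v$, with respect to some set $F$. Subpaths of
allowed paths are allowed, so $R_n$ lies in $V\otimes R_{n-1}$
and in $R_{n-1}\otimes V$, and $R$ is a subcoalgebra. A left
$R$-comodule structure on an object $Y=\bigoplus M_v\otimes Y_v$
of $\cS$ is determined by its component
$\delta=\sum_a[a]\otimes a^*:Y\to V\otimes Y$. Its other
components are the iterates
$\delta^n=(\id\otimes\delta^{n-1})\delta=\sum_p[p]\otimes p^*$.
Therefore \emph{the category of $R$-comodules in $\cS$ is
equivalent to $\cM(Q,F)$}.

Finally, call a pair $(q,N)$ with $q\in k^\times$ and $N\geq2$
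\emph{admissible} if the Gauss coefficients $\binom Ni_q$ vanish
for $0<i<N$. This holds exactly when $q$ has finite order $e$
and $N/e$ is $1$ or a power of the characteristic of $k$.
Indeed the case $i=1$ gives $q^N=1$, so $N=em$. By the $q$-Lucas
formula, $\binom{em}{i}_q$ is $0$ if $e\nmid i$ and is
$\binom mj$ if $i=ej$.

\section{\sf Truncated Hopf quivers}

We first add marks to the ramification data of \cite{ciro}.

\begin{Def}\label{datum}
A \emph{truncated ramification datum} $\rho$ over $\cS$ consists
of a central object $V$, an epimorphism
$(\pi_x):V\to\bigoplus_{x\in X}L_x$ in $\widehat{\cS}$ with each
$L_x$ invertible, and integers $N_x\geq2$, subject to two
conditions.
\begin{itemize}
\item[(T1)] For each simple $M$ there are a permutation
$x\mapsto x'$ of $X$ with $N_{x'}=N_x$ and isomorphisms
$\theta_x:M\otimes L_{x'}\to L_x\otimes M$ such that
$(\pi_x\otimes\id)\sigma_M=\theta_x(\id\otimes\pi_{x'})$.
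\item[(T2)] For $M=L_x$ one has $x'=x$, and
$\theta_x=q_x\,\id$ with $(q_x,N_x)$ admissible.
\end{itemize}
An isomorphism of data is an isomorphism of central objects
which matches the pairs $(\ker\pi_x,N_x)$.
\end{Def}

Choose a decomposition $V=\bigoplus_{b\in A}L_b$ into simple
objects, with $X\subset A$, for which the $\pi_x$ are among the
projections $\pi_b$. For a word $w=b_n\cdots b_1$ in the
alphabet $A$ put $L_w=L_{b_n}\otimes\cdots\otimes L_{b_1}$, with
projection $\pi_w$. Let $R(\rho)\subset T(V)$ be the sum of the
$L_w$ such that $w$ has no subword $x^{N_x}$. It is the common
kernel of the maps $\id\otimes\pi_x^{\otimes N_x}\otimes\id$.

\begin{Def}
The \emph{truncated Hopf quiver} of $\rho$ has the simple
objects as vertices. For each $b\in A$, its arrows from $v$ to
$w$ with \emph{label} $b$ are a basis of
$\Hom(M_w,L_b\otimes M_v)$. For $x\in X$, exactly one arrow with
label $x$ leaves each vertex. The set $F$ consists of the paths
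of $N_x$ arrows all labelled $x$, for $x\in X$.
\end{Def}

Up to isomorphism this bound quiver depends only on $\rho$, and
$R(\rho)$ satisfies (\ref{span}). If $\cS$ is the category of
spaces graded by a group and $X$ is empty, it is a Hopf quiver
in the sense of \cite{ciro}.

\begin{Ex}\sf
Let $\cS$ be an Ising braided category over $\mathbb{C}$. Its
simple objects are $\one,\psi,\tau$, with
$\psi\otimes\psi=\one$, $\psi\otimes\tau=\tau$ and
$\tau\otimes\tau=\one\oplus\psi$, and the self-braiding of
$\psi$ is $-1$. Take $V=\psi\oplus\tau$ and mark $\psi$ with
$N=2$. The marked arrows are $\one\rightleftarrows\psi$ and a
loop at $\tau$, and no two of them may follow each other. The
other arrows are $\one\rightleftarrows\tau\rightleftarrows\psi$.
The valency is not constant, so this is not the Hopf quiver of a
group.
\end{Ex}

\begin{Theo}\label{main}
Let $(Q,F)$ be a bound quiver. The category $\cM(Q,F)$ admits a
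structure of tensor category with the Chevalley property if and
only if $(Q,F)$ is a truncated Hopf quiver.

More precisely, each such structure determines up to isomorphism
a datum $\rho$ over its subcategory of semisimple objects, and
$(Q,F)$ is isomorphic to the truncated Hopf quiver of $\rho$.
Every datum is obtained in this way.
\end{Theo}

\noindent\textbf{Proof of sufficiency} : Let $\rho$ be a datum
and $R=R(\rho)$. By (T1), $\sigma_M$ carries the kernel of
$\id_M\otimes\id\otimes\pi_{x'}^{\otimes N_x}\otimes\id$ onto
that of $\id\otimes\pi_x^{\otimes N_x}\otimes\id\otimes\id_M$.
Hence $R$ is a central subobject of $T(V)$. Naturality and (T2)
give
$$(\pi_x\otimes\pi_x)c=(\pi_x\otimes\id)\sigma_{L_x}(\pi_x\otimes\id)
=q_x\,\pi_x\otimes\pi_x ,$$
and therefore
\begin{equation}\label{binom}
\pi_x^{\otimes n}\mu_{i,n-i}=\binom ni_{q_x}\pi_x^{\otimes n}.
\end{equation}
So $\pi_x^{\otimes N_x}$ kills $\mu(R\otimes R)$: use
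admissibility for $0<i<N_x$, and the definition of $R$ for $i=0$
and $i=N_x$. Now $\mu(R\otimes R)$ is a subcoalgebra, since $R$
is a central subcoalgebra and $\mu$ is a coalgebra map. It is
thus killed by all the maps
$\id\otimes\pi_x^{\otimes N_x}\otimes\id$, which means that it
lies in $R$.

Hence $R$ is a connected graded bialgebra among central objects,
and so it has an invertible antipode. The comodules over such a
Hopf algebra form a monoidal category, in which a comodule has
duals on both sides when its underlying object does
\cite{ma,blv}. The $R$-comodules in $\cS$ therefore form a
tensor category $\cC(\rho)$, whose product is given by
\begin{equation}\label{leibniz}
\delta_{Y\otimes Z}=\delta_Y\otimes\id+(\sigma_Y\otimes\id)(\id\otimes\delta_Z).
\end{equation}
By Section 2 it is equivalent to $\cM(Q,F)$. Its semisimple
objects are those with $\delta=0$, so it has the Chevalley
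property.
\fin

For the converse, fix a tensor structure with the Chevalley
property on $\cM(Q,F)$, and let $\cS$ be the subcategory of
semisimple objects. We start from the following statement, which
is proved in the next section.

\begin{Pro}\label{shuffle}
The tensor structure determines a central object $V$ and a
graded subobject $R\subset T(V)$ such that:
\begin{itemize}
\item[(a)] $Q$ is a system of arrows for $V$ for which
(\ref{span}) holds;
\item[(b)] $\sigma_M(M\otimes R_n)=R_n\otimes M$ for all $M$;
\item[(c)] $\mu_{i,j}(R_i\otimes R_j)\subset R_{i+j}$.
\end{itemize}
For the category $\cC(\rho)$ these are the object $V$ of $\rho$
and $R(\rho)$.
\end{Pro}

Let $A$ be the set of arrows of $Q$ ending at the vertex $\one$.
Write the source of $a\in A$ as $L_a^*$. Then
$[a]=(\iota_a\otimes\id)\coev$ for a unique $\iota_a:L_a\to V$.
As $\Hom(L,V)\cong\Hom(\one,V\otimes L^*)$, the $\iota_a$ give a
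decomposition $V=\bigoplus_{a\in A}L_a$. Let $\pi_a$ be its
projections. Call $U\subset V^{\otimes n}$ \emph{monomial} if
$U\otimes M_v$ is spanned by paths of $Q$ for every vertex $v$.

\begin{Lem}\label{words}
A monomial subobject of $V^{\otimes n}$ is a sum of objects
$L_w$, where the $w$ are words in $A$.
\end{Lem}

\pf The case $n=0$ is clear. Let $n\geq1$, and let $U_a$ be the
largest subobject of $V^{\otimes(n-1)}$ with
$U_a\otimes L_a\subset U$. By induction it suffices to show that
$U=\bigoplus_aU_a\otimes L_a$ and that each $U_a$ is monomial.

Let $r:L_a\otimes L_a^*\to\one$ satisfy $r\,\coev=\id$, and put
$e_a=r(\pi_a\otimes\id):V\otimes L_a^*\to\one$. Then
$e_a[a]=\id$, and $e_a[b]=0$ for the other arrows $b$ with
source $L_a^*$. Let $p$ be one of the paths spanning
$U\otimes L_a^*$. If $p$ does not begin with $a$, then
$(\id\otimes e_a)[p]=0$. If $p=p'a$, then
$(\id\otimes e_a)[p]=[p']$ and
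$$[p]=([p']\otimes\iota_a\otimes\id)(\id\otimes\coev).$$
As $[p]$ lands in $U\otimes L_a^*$, adjunction shows that
$[p']\otimes\iota_a$ lands in $U$, so $[p']$ lands in $U_a$.
Thus $(\id\otimes e_a)(U\otimes L_a^*)\subset U_a$. Since $r$ is
an evaluation, this says that
$(\id\otimes\pi_a)(U)\subset U_a\otimes L_a$. The first
assertion follows.

Given a vertex $v$, choose a vertex $u$ and a monomorphism
$f:M_v\to L_a\otimes M_u$. Write
$y=(\iota_a\otimes\id)f=\sum_b\lambda_b[b]$, a sum over arrows
from $u$ to $v$. Let $z=\sum_p\nu_p[p]$ be a morphism from a
simple object to $V^{\otimes(n-1)}\otimes M_v$. By the first
assertion and the exactness of the tensor product, $z$ lands in
$U_a\otimes M_v$ if and only if
$$(\id\otimes y)z=\sum_{p,b}\nu_p\lambda_b[pb]$$
lands in $U\otimes M_u$. Since $U$ is monomial, this happens if
and only if $[pb]$ lands in $U\otimes M_u$ whenever
$\nu_p\lambda_b\neq0$. That is a condition on each path $p$ of
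$z$ separately. Hence $U_a\otimes M_v$ is spanned by paths.
\fin

By (a), each $R_n$ is monomial. Call a word $w$ \emph{allowed}
if $L_w\subset R$, and \emph{forbidden} otherwise. In the second
case $\pi_w(R)=0$ by the Lemma. Single letters are allowed, and
so are subwords of allowed words, because $R$ is a subcoalgebra.

\begin{Lem}\label{powers}
A minimal forbidden word is a power of one letter.
\end{Lem}

\pf Write the word as $w=ua^m$ with $m\geq1$ maximal, and
suppose that $u$ is not empty. Its rightmost letter $b$ differs
from $a$. Both $u$ and $a^m$ are allowed, so by (c) the map
$\pi_w\mu$ vanishes on $L_u\otimes L_a^{\otimes m}$. Every
shuffle other than the identity moves the rightmost factor of
$L_u$ to one of the last $m$ places. By (\ref{carry}) that
factor is still $L_b$, so this term is killed by $\pi_w$. Hence
$\pi_w\mu$ is the identity on $L_u\otimes L_a^{\otimes m}$, a
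contradiction.
\fin

This choice of a factorization is in the spirit of the leading
word arguments for braided Hopf algebras in \cite{kh}.

Let $X\subset A$ be the set of letters with a forbidden power,
and let $x^{N_x}$ be the least such power. A word is now
forbidden exactly when it has a subword $x^{N_x}$. In
particular, a word which alternates between two letters is
allowed.

\begin{Lem}\label{invertible}
For $x\in X$ the object $L_x$ is invertible.
\end{Lem}

\pf Write $L,\pi,N$ for $L_x,\pi_x,N_x$. Let
$B_j:L^{\otimes j}\otimes V\to L^{\otimes(j+1)}$ be the
restriction of $\pi^{\otimes(j+1)}\mu_{j,1}$. Separating the
identity shuffle from the others gives
$$B_j=\id_{L^{\otimes j}}\otimes\pi+
(B_{j-1}\otimes\id_L)(\id_{L^{\otimes(j-1)}}\otimes\sigma_L).$$
By (c) we have $B_{N-1}=0$. Put $P=L^{\otimes(N-2)}$ and
$f=(\id_L\otimes\pi)\sigma_L^{-1}$. Then
$$\id_P\otimes f=-B_{N-2}\otimes\id_L .$$
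Tensor this equality on the left with $P^*$, and take the
component on a direct summand $\one$ of $P^*\otimes P$. We
obtain $f=h\otimes\id_L$ for some $h:V\to L$, that is
$$(h\otimes\id_L)\sigma_L=\id_L\otimes\pi .$$
Consider the epimorphism
$\kappa=(\pi\otimes\id)\sigma_{L^*}:L^*\otimes V\to L\otimes L^*$.
The last equality and the multiplicativity of $\sigma$ give
$(h\otimes\id)\sigma_{L\otimes L^*}=\id_L\otimes\kappa$. Compose
with $\coev\otimes\id_V$ and use naturality:
$$h\otimes\coev=(\id_L\otimes\kappa)(\coev\otimes\id_V).$$
By adjunction $\kappa=\coev\circ\ev\circ(\id_{L^*}\otimes h)$.
So $\coev$ is an epimorphism, and $L\otimes L^*\cong\one$. Then
$L^*\otimes L\otimes L^*$ is simple. Hence $L^*\otimes L$ is
simple, and $\ev$ is an isomorphism too.
\fin

\begin{Lem}\label{axioms}
The object $V$ with the pairs $(\pi_x,N_x)_{x\in X}$ is a
truncated ramification datum $\rho$, and $R=R(\rho)$.
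\end{Lem}

\pf Fix a simple object $M$ and $x\in X$, and put $N=N_x$. The
object $L_x\otimes M$ is simple by Lemma \ref{invertible}. So
each map
$$s_b=(\pi_x\otimes\id)\sigma_M(\id\otimes\iota_b):
M\otimes L_b\to L_x\otimes M$$
is zero or an epimorphism. The set $B$ of letters with
$s_b\neq0$ is not empty. If $w$ is a word of length $N$ in $B$,
the restriction of $(\pi_x^{\otimes N}\otimes\id)\sigma_M$ to
$M\otimes L_w$ is a composite of $N$ epimorphisms, hence is not
zero. By (b), $w$ is forbidden. As alternating words are
allowed, $B$ is a single letter $x'$. Moreover $x'\in X$ and
$N_{x'}\leq N_x$. The map $\theta_x=s_{x'}$ is an epimorphism
between simple objects, so it is an isomorphism. The same
argument applied to $\sigma_M^{-1}$ gives a map $X\to X$ which
is inverse to $x\mapsto x'$ and does not increase $N$ either.
This proves (T1).

Now take $M=L_x$, and write $s_x=q\,\id$. On $L_x^{\otimes N}$
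the map $\pi_x^{\otimes N}\mu_{1,N-1}$ is the scalar
$1+q+\cdots+q^{N-1}$, and it vanishes by (c). Hence $q\neq0$ and
$x'=x$. Formula (\ref{binom}) is therefore valid, and (c) shows
that $(q,N)$ is admissible. (For cycles this last step is the
one in \cite[Section 3]{chyz}.) The equality $R=R(\rho)$ is
Lemma \ref{powers}.
\fin

\noindent\textbf{End of the proof of the Theorem} : The datum is
determined by $V$ and $R$. Indeed, let $\pi:V\to L$ be an
epimorphism onto a simple object with $\pi^{\otimes n}(R_n)=0$.
All words of length $n$ in the letters on which $\pi$ is not
zero are forbidden. So there is only one such letter, and it
lies in $X$. Thus the $\ker\pi_x$ are the kernels of these
epimorphisms, and $N_x$ is the least possible $n$. With the last
sentence of Proposition \ref{shuffle}, this also shows that
every datum occurs.

It remains to compare $(Q,F)$ with the truncated Hopf quiver of
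$\rho$, whose arrows we call \emph{labelled}. Both are systems
of arrows for $V$, and (\ref{span}) holds for both. For an arrow
$a$ of $Q$, let $S(a)$ be the set of labelled arrows parallel to
$a$ on which the coordinate form of $[a]$ is not zero. A path is
forbidden if and only if its coordinate form vanishes on $R$.
Consequently
\begin{quote}
$(*)$\quad $a_n\cdots a_1$ is forbidden in $(Q,F)$ if and only
if every labelled path in $S(a_n)\times\cdots\times S(a_1)$ is
forbidden.
\end{quote}
Say that $a$ is \emph{marked by} $x\in X$ if $S(a)$ consists
only of the arrow labelled $x$ at $s(a)$. Equivalently, the
coordinate forms of these two arrows are proportional. At most
one arrow with a given source is marked by $x$.

We prove by induction on $n$ that the paths of length $n$ in $F$
are the paths of $n$ arrows marked by a same $x$ with $N_x=n$,
and that for each such $x$ one of them starts at every vertex.
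Call an arrow of either system \emph{old} if it is marked or
labelled by some $x$ with $N_x<n$. If an arrow $a$ of $Q$ is not
old, then by induction the coordinate forms of all the old
labelled arrows vanish on $[a]$. So $S(a)$ contains an arrow
which is not old.

Let $p=a_n\cdots a_1\in F$. Choose an element in each $S(a_i)$,
taking one which is not old whenever $a_i$ is not old. The
resulting labelled path is forbidden by $(*)$. Its word has no
subword $x^{N_x}$ with $N_x<n$, since $p$ would then have a
proper subpath in $F$. So its word is $x^n$ with $N_x=n$. If
some $S(a_i)$ had a second element, its label would differ from
$x$, and substituting it would give an allowed path, against
$(*)$. Hence all the $a_i$ are marked by $x$.

Conversely let $N_x=n$, and let $p_0$ be the labelled path with
word $x^n$ starting at $v$. Then $[p_0]$ does not land in
$R_n\otimes M_v$, but it lands in
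$$\big((V\otimes R_{n-1})\cap(R_{n-1}\otimes V)\big)\otimes M_v .$$
This object is spanned by the paths of $Q$ of length $n$ from
$v$ which are allowed or lie in $F$. So some $p\in F$ has a
non-zero coefficient in $[p_0]$. By the previous paragraph $p$
is marked by a single letter, and this letter must be $x$. The
induction is complete.

Finally, in both systems the number of remaining arrows from $v$
to $w$ is the dimension of the common kernel of the marked
coordinate forms on $\Hom(M_w,V\otimes M_v)$. The two bound
quivers are therefore isomorphic.
\fin

\begin{rem}\sf
In characteristic zero $(1,N)$ is never admissible, so
$L_x\not\cong\one$. If $\one$ is the only invertible object,
then $F$ is empty. In any characteristic, $R$ has finite length
only if $V=0$ or $V=L_x$ is a single marked object, because
alternating words are allowed. This gives back the truncated
cycles and lines of \cite{chyz,liye,din}.
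\end{rem}

\begin{rem}\label{needed}\sf
In a truncated Hopf quiver with at least one arrow, an arrow
leaves every vertex. By \cite[Theorem 4.3]{chyz} there are Hopf
algebras which, as algebras, are the product of a truncated
cycle and of matrix algebras. Their module categories are of the
form $\cM(Q,F)$, where $Q$ has both arrows and isolated
vertices. So the Theorem fails without the Chevalley property.
\end{rem}

\section{\sf Filtered comodules}

We now supply Proposition \ref{shuffle}, which was left pending
above. For Hopf algebras it amounts to the passage to the
diagram of the associated graded algebra \cite{ra,ansc} and to
the quiver embedding of Van Oystaeyen and Zhang \cite{vozh}; see
\cite{arpa,yu} for coquasi-Hopf algebras. We give a direct proof
because no fibre functor is available here.

Extend the tensor product to all comodules by direct limits. Let
$J$ be the injective hull of $\one$, with socle filtration
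$\one=J_0\subset J_1\subset\cdots$, and put $V=J_1/J_0$. Let
$M\in\cS$. For $N$ simple, $N\otimes M^*$ is semisimple, so
adjunction gives $\soc(Y\otimes M)=\soc(Y)\otimes M$ for every
comodule $Y$. Adjunction also shows that $J\otimes M$ is
injective. Hence $J\otimes M$ is an injective hull of $M$, with
socle filtration $J_n\otimes M$. The same holds for
$M\otimes J$, and by direct sums for all $M\in\widehat{\cS}$.

Suppose that $M\subset Y$, with $M$ and $Y/M$ semisimple. The
identity of $M$ extends to a map $Y\to J\otimes M$, which
induces a map $Y/M\to V\otimes M$. \emph{The induced map does
not depend on the extension}, since the difference of two
extensions factors through $Y/M$ and so lands in the socle.

For $Y=M\otimes J_1$ this defines
$\sigma_M:M\otimes V\to V\otimes M$. It is an isomorphism, being
induced by an isomorphism of injective hulls. It is natural and
multiplicative in $M$ by uniqueness. So $V$ is central.

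A \emph{filtered comodule} is a comodule $Y$ with an increasing
exhaustive filtration $(Y_{\leq n})_{n\in\mathbb Z}$, zero for
small $n$, whose layers $\gr_nY$ are semisimple. The
construction above, applied to $Y_{\leq n}/Y_{\leq n-2}$, gives
maps $\delta_Y:\gr_nY\to V\otimes\gr_{n-1}Y$. They are natural
for filtered morphisms. By exactness and the Chevalley property,
a tensor product of filtered comodules is filtered, and
$\gr(Y\otimes Z)=\gr Y\otimes\gr Z$.

Choose isomorphisms $I(v)\cong J\otimes M_v$ extending the
identity of $M_v$. On the second layer they give
$\bigoplus_{s(a)=v}M_{t(a)}\cong V\otimes M_v$. The components
$[a]$ of these isomorphisms make $Q$ a system of arrows for $V$.

\begin{Lem}\label{delta}
For filtered comodules $Y$ and $Z$ one has
$\delta_Y=\sum_a[a]\otimes a^*$, and formula (\ref{leibniz})
holds on $\gr Y\otimes\gr Z$.
\end{Lem}

\pf Let $\lambda:Y_{\leq n}/Y_{\leq n-2}\to\gr_{n-1}Y$ be a
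linear retraction compatible with the vertices. Then
$y\mapsto\sum_pp\otimes\lambda(p^*y)$ is a comodule map into
$\bigoplus_vI(v)\otimes(\gr_{n-1}Y)_v$ which extends the
identity of $\gr_{n-1}Y$. Its terms of length one give the first
formula.

To compute $\delta_{Y\otimes Z}$ on $\gr_iY\otimes\gr_jZ$ we may
replace $Y\otimes Z$ by $Y_{\leq i}\otimes Z_{\leq j}$, by
naturality. The next layer is then
$$(\gr_{i-1}Y\otimes\gr_jZ)\oplus(\gr_iY\otimes\gr_{j-1}Z).$$
The filtered map onto $Y_{\leq i}\otimes\gr_jZ$ shows that the
first component is $\delta_Y\otimes\id$. The filtered map onto
$\gr_iY\otimes Z_{\leq j}$ and the definition of $\sigma$ show
that the second is $(\sigma\otimes\id)(\id\otimes\delta_Z)$.
\fin

\noindent\textbf{Proof of Proposition \ref{shuffle}} : Iterate
(\ref{leibniz}) $n$ times. The terms are indexed by shuffles. By
naturality of $\sigma$, a crossing $c$ appears each time the
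second summand is applied before the first. Thus
\begin{equation}\label{iterate}
\delta^n_{Y\otimes Z}=\sum_{i+j=n}(\mu_{i,j}\otimes\id)
(\id_{V^{\otimes i}}\otimes\sigma_{\gr Y}\otimes\id)
(\delta_Y^i\otimes\delta_Z^j).
\end{equation}
Define $R_n$ as the image of $\delta_J^n:\gr_nJ\to V^{\otimes n}$.

(a) The image of $\delta^n$ on $\gr_n(J\otimes M_v)$ is
$R_n\otimes M_v$. On $\gr_nI(v)$ we have
$\delta^n=\sum_p[p]\otimes p^*$ by Lemma \ref{delta}, and its
image is spanned by the allowed paths. The two images agree
because $I(v)\cong J\otimes M_v$.

(b) By (\ref{iterate}) the image of $\delta^n$ on
$\gr_n(M\otimes J)$ is $\sigma_M(M\otimes R_n)$. Now use an
isomorphism $M\otimes J\cong J\otimes M$ extending the identity
of $M$.

(c) Extend $\one\otimes\one\to J$ to $m:J\otimes J\to J$. This
map is filtered, since a filtration with semisimple layers
starting in degree $0$ is contained in the socle filtration. By
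naturality and (\ref{iterate}), on $\gr_iJ\otimes\gr_jJ$ we have
\begin{equation}\label{mult}
\delta_J^{i+j}\circ\gr\,m=\mu_{i,j}(\delta_J^i\otimes\delta_J^j),
\end{equation}
which gives (c).

In the category $\cC(\rho)$ the injective hull of $\one$ is
$R(\rho)$, and its socle filtration is given by the degree. The
given maps $M\otimes R(\rho)\to R(\rho)\otimes M$ are comodule
maps extending the identity of $M$, and $\delta^n$ is the
inclusion $R(\rho)_n\subset V^{\otimes n}$. This proves the last
assertion.
\fin

For a large class of quivers the datum retains the whole tensor
structure. A \emph{level function} is a map
$\ell:Q_0\to\mathbb Z$ with $\ell(t(a))=\ell(s(a))+1$ for every
arrow $a$. The proof below uses a weight filtration, as is
customary for mixed Tate categories.

\begin{Theo}\label{level}
Let $Q$ be connected and admit a level function. Then every
tensor structure with the Chevalley property on $\cM(Q,F)$ is
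tensor equivalent to $\cC(\rho)$, where $\rho$ is its datum.
Hence these tensor categories are classified by the pairs
$(\cS,\rho)$ with truncated Hopf quiver $(Q,F)$, up to
equivalence.
\end{Theo}

\pf Normalize $\ell(\one)=0$. Let $E$ be the set of simple
objects $M$ such that, for every simple $N$, all constituents of
$M\otimes N$ have level $\ell(M)+\ell(N)$. It contains $\one$.
Consider an arrow from $M$ to $M'$, so that
$M'\subset L\otimes M$ for some simple $L\subset V$. Each
constituent $P'$ of $M'\otimes N$ lies in $L\otimes P$ for some
constituent $P$ of $M\otimes N$. Conversely
$M\subset L^*\otimes M'$, so each such $P$ lies in some
$L^*\otimes P'$, and then $P'\subset L\otimes P$. In both cases
there is an arrow from $P$ to $P'$, whence
$\ell(P')=\ell(P)+1$. So $M\in E$ if and only if $M'\in E$. As
$Q$ is connected, $E$ contains all the simple objects.

Each $Y\in\cM(Q,F)$ is filtered by
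$Y_{\leq n}=\bigoplus_{\ell(v)\leq n}Y_v$. This is the only
filtration whose $n$-th layer has all its constituents of level
$n$. By the first paragraph it is compatible with tensor
products, so $\gr$ is a monoidal functor to $\cS$. By Lemma
\ref{delta}, $Y\mapsto(\gr Y,\delta_Y)$ is a monoidal functor to
$\cC(\rho)$. Identify $\cC(\rho)$ with $\cM(Q,F)$ by means of
the arrows $[a]$, as in Section 2. By the first formula of that
Lemma, the functor becomes the identity, so it is an
equivalence. The last statement follows because the datum is an
invariant of the tensor category.
\fin

\section{\sf Hopf algebras}

Let $K$ be a cosemisimple Hopf algebra whose simple
subcoalgebras are matrix coalgebras, and let $\cS$ be its
category of finite dimensional left comodules. Central objects
are then Yetter--Drinfeld modules, or equivalently Hopf
bimodules. A datum $\rho$ gives the biproduct $R(\rho)\#K$
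\cite{ra}, whose category of finite dimensional comodules is
$\cC(\rho)$. Say that a coalgebra has \emph{type} $(Q,F)$ if its
category of finite dimensional left comodules is equivalent to
$\cM(Q,F)$.

\begin{Theo}\label{hopf}
There is a Hopf algebra of type $(Q,F)$ whose coradical is the
Hopf subalgebra $K$ if and only if $(Q,F)$ is the truncated Hopf
quiver of a datum over $\cS$. The coradically graded ones are
the $R(\rho)\#K$. Two of them are isomorphic as graded Hopf
algebras, by a map which is the identity on $K$, if and only if
their data are isomorphic.
\end{Theo}

\pf The antipode of $K$ is bijective, hence so is that of any
Hopf algebra with coradical $K$, by Takeuchi's lemma
\cite[5.2.10]{mo}. Its finite dimensional comodules thus form a
tensor category with the Chevalley property, and the first
assertion follows from Theorem \ref{main}.

If $H$ is coradically graded, then $H=R'\#K$ for a connected
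coradically graded Hopf algebra $R'$ in Yetter--Drinfeld modules
\cite{ra,ansc}, and $H$-comodules are $R'$-comodules in
$\widehat{\cS}$. In Section 4 we may take $J=R'$ and take for
$m$ its product. Then $V=R'_1$, $\sigma$ is the
Yetter--Drinfeld braiding, and $\delta^n$ is the iterated
coproduct $R'_n\to V^{\otimes n}$. These maps are injective and
form a morphism of Yetter--Drinfeld coalgebras, which is
multiplicative by (\ref{mult}). By Lemma \ref{axioms} its image
is $R(\rho)$. The last assertion holds since $V$ and $R$
determine the datum.
\fin

For a group $G$ the data can be written down. Take a family of
quadruples $(c_i,\Gamma_i,\chi_i,N_i)$, where $\Gamma_i$ is a
subgroup of $G$, $c_i$ is a central element of $\Gamma_i$,
$\chi_i:\Gamma_i\to k^\times$ is a character, and
$(\chi_i(c_i),N_i)$ is admissible. Put
$X=\coprod_iG/\Gamma_i$. For $x=h\Gamma_i$ put $g_x=hc_ih^{-1}$
and $N_x=N_i$. Take also a cardinal $r_C$ for each conjugacy
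class $C$ of $G$. These choices define a bound quiver with set
of vertices $G$:
\begin{itemize}
\item for $g\in G$ and $c\in C$ there are $r_C$ unmarked arrows
from $g$ to $cg$;
\item for $g\in G$ and $x\in X$ there is one arrow marked $x$
from $g$ to $g_xg$;
\item $F$ consists of the paths of $N_x$ arrows marked $x$, for
$x\in X$.
\end{itemize}

\begin{Theo}\label{pointed}
The coalgebra $k(Q,F)$ admits a Hopf algebra structure if and
only if $(Q,F)$ is obtained in this way from some group $G$, and
then it admits a graded one. The graded structures with group
$G$ are the $R(\rho)\#kG$, where $\rho$ is given by such a
family and by an epimorphism of Yetter--Drinfeld modules
$$V\longrightarrow\bigoplus_i\mathrm{Ind}_{\Gamma_i}^G\chi_i$$
whose kernel has dimension $r_C$ in each degree $c\in C$. Here
the line of the induced module indexed by $x$ has degree $g_x$.
\end{Theo}

\pf A Hopf structure on $k(Q,F)$ is pointed, with coradical $kG$
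where $G=Q_0$, so Theorem \ref{hopf} applies. In a datum,
$\pi_x$ is a linear form on some homogeneous component
$V_{g_x}$. Condition (T1) says that $G$ permutes the lines
$k\pi_x$ and preserves the $N_x$. So $\bigoplus L_x$ is a
quotient Yetter--Drinfeld module in which $G$ permutes the
$L_x$. Condition (T2) says that $g_x$ fixes $x$ and acts on
$L_x$ by a scalar $q_x$ with $(q_x,N_x)$ admissible. Choose one
point $x$ in each orbit. The element $g_x$, the stabilizer of
$x$, its character on $L_x$ and the integer $N_x$ form a
quadruple, and $\bigoplus L_x$ is the sum of the induced
modules. The dimensions of the kernel are constant on conjugacy
classes, and they are the $r_C$.

Conversely, for any cardinals $r_C$ there is a Yetter--Drinfeld
module with these dimensions, induced from trivial modules of
the centralizers. Its direct sum with the induced modules above
is a datum. The coalgebra $R(\rho)\#kG$ has as basis the
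elements $w\#g$, with $w$ an allowed word and $g\in G$. Its
coproduct splits $w$, so it is $k(Q,F)$.
\fin

For the empty family and finite $r_C$ this is the classification
of Cibils and Rosso \cite[Theorem 3.3 and Section 4]{ciro}.

\begin{Cor}
If $Q$ is connected and admits a level function, every Hopf
algebra structure on $k(Q,F)$ is obtained from a graded one by
twisting the product with a $2$-cocycle.
\end{Cor}

\pf The equivalence of Theorem \ref{level} commutes with the
forgetful functors to vector spaces, since
$\gr Y=\bigoplus_vY_v$. It therefore identifies the given Hopf
algebra with $R(\rho)\#kG$ as a coalgebra. Its monoidal
structure is a natural automorphism of the vector spaces
$Y\otimes Z$, and such a structure is given by a convolution
invertible $2$-cocycle which twists one product into the other
\cite{sch}.
\fin

This applies whenever $G$ is generated by the classes carrying
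arrows and some homomorphism $G\to\mathbb Z$ sends all these
classes to $1$. A braid group with the class of its standard
generators is an instance. The smallest instance is the infinite
line, whose Hopf structures are listed in \cite{hyz}.

\begin{Ex}\sf
Let $Q$ be the oriented cycle with $n$ vertices in which each
arrow is doubled into an arrow $x$ and an arrow $y$. Forbid the
paths $x^M$ and $y^N$, with $M,N\geq2$. Over $\mathbb C$ this
coalgebra is a Hopf algebra if and only if $M$ and $N$ divide
$n$. Indeed $M$ and $N$ must be orders of values of characters
on elements of a group of order $n$. Conversely one takes two
characters of the cyclic group, of orders $M$ and $N$. If the
path $yx$ is forbidden instead, there is no Hopf structure over
any field, since for $n\geq1$ an arrow $x$ then begins a path of
$F$ without ending one.
\end{Ex}

\begin{Ex}\sf
Let $G$ be a Coxeter group. For each class of reflections choose
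a representative $c_i$. Let $\Gamma_i$ be its centralizer, let
$\chi_i$ be the sign character, and put $N_i=2$ and $r_C=0$. The
arrows are $g\to tg$ for all reflections $t$, and $F$ consists
of the paths $g\to tg\to g$. Thus, over any field, the
non-backtracking walks in the Cayley graph of $G$ with respect
to its reflections are a basis of a Hopf algebra. When $G$ has
rank at least two, its coalgebra is neither hereditary nor
co-Frobenius.
\end{Ex}

\end{document}
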